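\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Sharp logarithmic heat kernel estimates without completeness or ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short time estimates for the derivatives of all orders of the logarithmic heat kernel, jointly in time and in both space variables, on an arbitrary Riemannian or sub-Riemannian manifold. The manifold may be incomplete, and the operator may have a potential and a non-conservative horizontal drift. Whenever Varadhan's formula holds, in particular for complete manifolds and for symmetric operators, we show that it can be differentiated in time, uniformly across the cut locus and the abnormal minimisers, and we find the optimal leading constants in the spatial estimates.

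The main tool is a lower bound for the second time derivative of the logarithmic heat kernel. It comes from the positivity of about $d(x,y)^2/t$ successive time derivatives of $e^{\lambda t}p(t,x,y)$. We also obtain a local Li--Yau inequality for H\"ormander operators with leading coefficient arbitrarily close to the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth manifold with a smooth positive measure $\mu$. Let $X_1,\dots,X_m$ be smooth vector fields which, together with their iterated brackets, span every tangent space. We write $d$ for their control distance and $\nabla f=(X_1f,\dots,X_mf)$. Consider
\begin{equation}\label{L}
L=\frac12\sum_{i=1}^mX_i^2+\sum_{i=1}^m b_iX_i+V,
\end{equation}
where $b_i$ and $V$ are smooth functions and $V$ is bounded above. Let $p(t,x,y)$ be the minimal heat kernel of $\p_t=L$ with respect to $\mu$. It is smooth and positive for $t>0$. Our aim is to bound all derivatives of $\log p$ for small $t$, with the best leading constants, without assuming that $M$ is complete or that $L$ is symmetric or elliptic.

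We speak of the \emph{Riemannian case} when the $X_i$ themselves span every tangent space. Every Riemannian metric arises in this way: embed $M$ isometrically in $\R^m$ and project the coordinate fields. Then \eqref{L} is the general operator $\frac12\Delta+Z+V$, with $Z$ an arbitrary smooth vector field.

One reason to want such estimates is that $\nabla\log p$ is the drift of the diffusion bridge. Its size and that of $\nabla^2\log p$ govern integration by parts and functional inequalities on loop spaces; see Driver \cite{Dr} and the introduction of Chen, Li and Wu \cite{CLW}. A second reason is that lower bounds for the logarithmic Hessian enter the work of Eldan and Lee \cite{EL} on the Gaussian form of Talagrand's convolution conjecture. In the subelliptic setting, bounds on $\nabla\log p$ and $\p_t\log p$ are the input for the recent proof, by Baudoin and Yang \cite{BY}, of the H.-Q.~Li inequality on Carnot groups.

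\section{Main Results}

On a compact Riemannian manifold, the estimate
\begin{equation}\label{old}
|\nabla_x^N\log p(t,x,y)|\le C\Big(\frac{d(x,y)}t+\frac1{\sqrt t}\Big)^N,\qquad 0<t\le1,
\end{equation}
is due to Hsu \cite{Hsu1} and to Stroock and Turetsky \cite{ST}, following Sheu \cite{Sh}. Malliavin and Stroock \cite{MS} proved that, away from the cut locus,
\begin{equation}\label{oldlim}
\lim_{t\downarrow0}t\nabla_x^N\log p(t,x,y)=-\tfrac12\nabla_x^Nd(x,y)^2 .
\end{equation}
The main theorem of Chen, Li and Wu \cite{CLW} gives \eqref{old} and \eqref{oldlim} for $N=1,2$ on compact subsets of any complete Riemannian manifold. Neel and Sacchelli \cite{NS1} extended both to all $N$, to conservative drifts, and to incomplete manifolds in which the almost minimising curves from $x$ to $y$ stay in a compact set. They left open the non-conservative and the sub-Riemannian cases of \eqref{old}. In \cite{NS2} they expressed the leading term of the logarithmic derivatives as a cumulant, under a localisation condition and for pairs of points joined only by strongly normal minimisers.

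The closest recent work is that of Baudoin and Yang \cite{BY}. For symmetric H\"ormander operators of any step they prove a local Li--Yau inequality with some leading coefficient. On compact manifolds and on Lie groups they deduce \eqref{old} for $N=1$, as well as $t\p_t\log p\ge c\,d^2/t-C$, with unspecified constants.

Two questions remain. Does \eqref{old} need any hypothesis at all, and what is the best constant in it? The second is tied to Varadhan's upper bound:
\begin{equation}\label{Var}\tag{Var}
\limsup_{t\downarrow0}\sup_{x,y\in K}\Big(t\log p(t,x,y)+\tfrac12d(x,y)^2\Big)\le0\quad\text{for every compact }K\subset M .
\end{equation}
This holds if $(M,d)$ is complete, by Proposition \ref{gauss} below. It holds on every $M$ if $L$ is symmetric with respect to a smooth measure, by Bailleul and Norris \cite[Theorem 1.2]{BN}; the potential increases $p$ by at most a factor $e^{t\sup V}$. It can fail in general, see \cite{BN}.

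For a word $I=(i_1,\dots,i_N)$ put $X^I=X_{i_1}\cdots X_{i_N}$ and $|I|=N$. Let $\nabla^2f=(X_iX_jf)$, with the Hilbert--Schmidt norm, and let $X_c=\sum c_iX_i$ for a unit vector $c\in\R^m$. Let $\kappa_N$ be the supremum of the modulus of the $N$th cumulant over all random variables with values in $[-1,1]$. Thus $\kappa_1=\kappa_2=1$.

\begin{thm}\label{main}
Let $K\subset M$ be compact. In the estimates below, $x,y\in K$, $t\in(0,1]$, $d=d(x,y)$ and $p=p(t,x,y)$. The constants $C$ do not depend on $t,x,y$.
\begin{enumerate}
\item[(1)] For all $k,I,J$ with $N=2k+|I|+|J|\ge1$,
\begin{equation}\label{all}
\big|\p_t^kX_x^IX_y^J\log p\big|\le C\Big(\frac dt+\frac1{\sqrt t}\Big)^N .
\end{equation}
\item[(2)] Assume \eqref{Var}. For every $\e>0$, every $N\ge1$ and every unit vector $c$,
\begin{align}
\Big|\p_t\log p-\frac{d^2}{2t^2}\Big|&\le\e\frac{d^2}{t^2}+\frac Ct,\label{time}\\
|\nabla_x\log p|^2+|\nabla_x^2\log p|&\le(1+\e)\frac{d^2}{t^2}+\frac Ct,\label{two}\\
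\big|(X_c)_x^N\log p\big|&\le(\kappa_N+\e)\Big(\frac dt\Big)^N+\frac C{t^{N/2}}.\label{kappa}
\end{align}
Moreover, $t\nabla\log p(t,\cdot,y)\to-\frac12\nabla d(\cdot,y)^2$ in $L^q_{\rm loc}(M)$ as $t\downarrow0$, for every $q<\infty$.
\item[(3)] In the Riemannian case, with $\nabla^2$ the covariant Hessian, the following hold.
\begin{enumerate}
\item[(a)] $\nabla_x^2\log p\ge-Ct^{-1}\,\mathrm{Id}$.
\item[(b)] Under \eqref{Var}, $t\nabla\log p(t,\cdot,y)\to-\frac12\nabla d(\cdot,y)^2$ uniformly on every compact set of points at which $d(\cdot,y)^2$ is differentiable.
\item[(c)] If $M$ is complete and $L=\frac12\Delta$, then \eqref{time} and \eqref{two} hold with $\e=0$ and with $C/t$ replaced by $Ct^{-1}\log(2+d^2/t)$. In particular
\begin{equation}\label{one}
|\nabla_x\log p|\le\frac dt+\frac C{\sqrt t}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent{\bf Remarks on the main theorem.}
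In the Riemannian case, covariant derivatives differ from the $X^I$ by terms of lower order, so by \eqref{all} they may be used throughout. Part (1) therefore removes from \eqref{old} all the hypotheses made in \cite{CLW,NS1}, and it allows mixed derivatives.

Part (2) is the main novelty. It gives
\[
\lim_{t\downarrow0}t^2\p_t\log p(t,x,y)=\tfrac12d(x,y)^2\quad\text{uniformly on }K\times K,
\]
whether the minimisers are conjugate, abnormal or non-existent. Integrating this limit in $t$ gives back \eqref{Var}, so that hypothesis is necessary for \eqref{time}. On a Carnot group, by dilation, \eqref{all}--\eqref{kappa} hold for all $t>0$ and all $x,y$.

The Appendix shows that every $\kappa_N$ is optimal and that the logarithm in (3c) is needed in \eqref{time}. It also shows that, without completeness, both \eqref{one} and the case $N=2$ of \eqref{oldlim} are false, even for a planar domain and at points where $d^2$ is smooth. We do not know whether (3b) and \eqref{one} extend to complete sub-Riemannian manifolds.

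The proofs in \cite{CLW,NS1,NS2} first confine the bridge to a compact set, which is impossible in our generality. We work instead with the equation near $x$ and $y$. The only global inputs are the total mass of $p$ and, for the sharp constants, \eqref{Var}.

\section{Lower bound for the second time derivative}\label{s3}

Throughout, $K$ is compact and $R_0>0$ is a small number depending on $K$, which may be decreased finitely many times. The closed $R_0$-neighbourhood $K_1$ of $K$ is compact. We put $Q_R(t,x)=[t-R^2,t]\times\overline B(x,R)$. A \emph{solution} on a set is a smooth solution of $\p_tu=Lu$ near that set. The estimates of Theorem \ref{main} are trivial for $t$ bounded below, so we prove them only for small $t$.

Results on local solutions need no bound on $V$. They apply equally to the formal adjoint $L^*$ and to $L_x+L_y^*$ on $M\times M$, since both have the form \eqref{L}. We recall four known facts.

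\medskip\noindent{\bf The volume.} Write $|B|=\mu(B)$. By \cite{NSW} there are $C,Q$ such that, for $x,y\in K$ and $0<r\le R_0$,
\begin{equation}\label{vol}
|B(x,2r)|\le C|B(x,r)|,\qquad r^Q\le C|B(x,r)|,\qquad |B(y,r)|\le C\Big(1+\frac{d(x,y)}r\Big)^Q|B(x,r)|.
\end{equation}

\noindent{\bf The lifting.} Let $G$ be the free nilpotent group whose step is the largest needed on $K$. It has identity $e$ and left-invariant generators $Y_1,\dots,Y_m$. Let $\pi:G\to\R^m$ be the homomorphism with $Y_i\pi_j=\delta_{ij}$. The lifting and approximation theorems of Rothschild and Stein \cite{RS}, composed with the dilations of $G$, give the following; see also \cite{NSW}.

\begin{lem}\label{lift}
For $x\in K$ and small $r>0$ there are a smooth map $\Phi_{x,r}$ into $M$ and smooth vector fields $Y_i^{x,r}$, defined on open subsets of $G$ which exhaust $G$ as $r\to0$, such that
\[
\Phi_{x,r}(e)=x,\qquad Y_i^{x,r}(f\circ\Phi_{x,r})=r(X_if)\circ\Phi_{x,r}.
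\]
As $r\to0$, $Y_i^{x,r}\to Y_i$ in $C^\infty_{\rm loc}$, and $\Phi_{x,r}(E)\subset B(x,C_Er)$ for each compact $E\subset G$. All this is uniform in $x\in K$.
\end{lem}

If $u$ is a solution, then $U(s,g)=u(t+r^2s,\Phi_{x,r}(g))$ satisfies
\begin{equation}\label{lifted}
\p_sU=\frac12\sum_i(Y_i^{x,r})^2U+r\sum_i(b_i\circ\Phi_{x,r})Y_i^{x,r}U+r^2(V\circ\Phi_{x,r})U .
\end{equation}
The brackets of the $Y_i^{x,r}$ span uniformly for small $r$. So if $r\to0$ and all words in $\p_s$ and the $Y_i^{x,r}$, applied to $U$, remain locally bounded, then a subsequence converges in $C^\infty_{\rm loc}$ to a solution of $\p_sU=\frac12\sum Y_i^2U$.

\medskip\noindent{\bf The cylinder estimates.}

\begin{lem}\label{cyl}
For each $A\ge1$ there is $a\in(0,1)$ with the following property. Let $u\ge0$ be a solution on $Q_R(t,x)$, with $x\in K$ and $R\le R_0$. If $0<r\le aR$, $r^2/A\le t-s\le Ar^2$ and $d(x,z)\le Ar$, then
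\[
|\p_t^kX^Iu(s,z)|\le C(K,A,k,I)\,r^{-2k-|I|}\,u(t,x).
\]
\end{lem}

For $k=|I|=0$ and $V=0$ this is the scale invariant parabolic Harnack inequality \cite{BBLU}, chained along a horizontal curve. A potential is removed by passing to $e^\theta u(t,x)$ on $M\times\R$, with the extra field $\p_\theta$ and the extra drift $(V-\frac12)\p_\theta$. The derivative bounds then follow from H\"ormander's interior estimates \cite{Ho}, applied to \eqref{lifted} at $(s,z)$ on a scale comparable to $r$. Their constants are uniform, because the coefficients are bounded in $C^\infty$ and the brackets span uniformly.

Since $p(2t,x,y)$ is a solution for $L_x+L_y^*$, we obtain for $x,y\in K$, small $t$ and $r\le c(K,A)\sqrt t$,
\begin{equation}\label{cylp}
|\p_t^kX_x^IX_y^Jp(s,x',y')|\le Cr^{-2k-|I|-|J|}p(t,x,y),
\end{equation}
whenever $r^2/A\le t-s\le Ar^2$ and $d(x,x'),d(y,y')\le Ar$.

\medskip\noindent{\bf Ancient solutions.} The next result is due to Kogoj, Pinchover and Polidoro \cite{KPP}, and goes back to Widder \cite{Wi} on the line.

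\begin{lem}\label{anc}
On a Carnot group $G$, every non-negative solution of $\p_sU=\frac12\sum Y_i^2U$ on $(-\infty,0)\times G$ has the form
\[
U(s,g)=\int_{\R^m}\exp\Big(\langle\xi,\pi(g)\rangle+\frac s2|\xi|^2\Big)\nu(d\xi)
\]
for a non-negative measure $\nu$.
\end{lem}

We recall the reason. By Choquet's theorem it suffices to identify the extremal solutions. By Harnack's inequality, the backward time translates of such a solution are dominated by multiples of it, so it equals $e^{\lambda s}h(g)$. Harnack's inequality then gives $h(gz)\le C^{1+d(e,z)}h(g)$. Hence $h(gz)=e^{\beta(z)}h(g)$ for central $z$, with $\beta$ additive. If $z$ lies in the top layer, of degree $j\ge2$, then $d(e,z^n)=O(n^{1/j})$, which forces $\beta(z)=0$. So $h$ descends layer by layer to $\R^m$, where it is an exponential.

\subsection{Semiconvexity in time}
Put $\Lambda=1+d(x,y)^2/t$. The following is our main tool.

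\begin{thm}\label{semi}
For $x,y\in K$ and $t\in(0,1]$,
\[
|\p_t\log p(t,x,y)|\le C\frac\Lambda t,\qquad \p_t^2\log p(t,x,y)\ge-C\frac\Lambda{t^2}.
\]
\end{thm}

\subsection{Comments}
The second bound is better by a factor $\Lambda$ than the two-sided bound in \eqref{all}, and it has the order of the Euclidean term $-d^2/t^3$. This gain is what allows Varadhan's formula to be differentiated.

It comes from an iteration. The coefficients of $L$ do not depend on time, so once $(\lambda+\p_t)u$ is known to be positive it is a new positive solution. There is room to repeat this about $\Lambda$ times. A function with $n$ non-negative derivatives is a mixture of truncated powers, as in Williamson \cite{Will}, and so it is log-convex up to an error of order $1/n$.

That cylinder estimates alone imply a Li--Yau inequality was discovered by Baudoin and Yang \cite[Theorem C]{BY}. For symmetric operators, Lemma \ref{first} below follows from their local inequality. We include a proof because we need the non-symmetric case.

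\section{Positivity of Iterated Time Derivatives}

\begin{lem}\label{first}
There is $C_1$ such that every positive solution on $Q_R(t,x)$, with $x\in K$ and $R\le R_0$, satisfies $\p_tu(t,x)\ge-C_1R^{-2}u(t,x)$.
\end{lem}

\begin{proof}
Lemma \ref{cyl} for $K_1$ gives $a$ and $H\ge1$ such that every solution $w\ge0$ on $Q_\rho(s,z)$, with $z\in K_1$ and $\rho\le R_0$, satisfies $w(s-\sigma,z)\le Hw(s,z)$ for $0<\sigma\le(a\rho)^2$. Put $\theta=1/(4H)$ and
\[
\delta(s,z)=R-\max\{\sqrt{t-s},d(x,z)\}.
\]
Let $S$ be the maximum of $-\delta^2\p_t\log u$ on $Q_R(t,x)$. Since $\delta(t,x)=R$, it suffices to bound $S$. We may assume that $S>0$ and that it is attained at $(s,z)$. Write $\delta_0=\delta(s,z)>0$.

On $Q_{\theta\delta_0}(s,z)$ we have $\delta\ge(1-\theta)\delta_0$. Hence, with $\lambda=S/((1-\theta)\delta_0)^2$, the function $w=\lambda u+\p_tu$ is a non-negative solution there. At the maximum point,
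\[
w(s,z)=\lambda\big(1-(1-\theta)^2\big)u(s,z)\le2\theta\lambda u(s,z).
\]
With $T=(a\theta\delta_0)^2$ we get
\[
u(s,z)=e^{-\lambda T}u(s-T,z)+\int_0^Te^{-\lambda\sigma}w(s-\sigma,z)\,d\sigma\le\big(He^{-\lambda T}+2\theta H\big)u(s,z).
\]
As $2\theta H=\frac12$, this gives $a^2\theta^2S\le\lambda T\le\log(2H)$.
\end{proof}

\begin{lem}\label{iter}
There is $C_2$, depending on $K$ but not on $n$, with the following property. Let $u$ be a positive solution on $[t-nr^2,t]\times\overline B(x,nr)$, where $x\in K$ and $nr\le R_0$. If $\lambda\ge C_2r^{-2}$, then $(\lambda+\p_t)^ku(t,x)>0$ for $0\le k\le n$.
\end{lem}

\begin{proof}
Take $C_2$ larger than the constant of Lemma \ref{first} for $K_1$. Put
\[
D_k=[t-(n-k)r^2,t]\times\overline B(x,(n-k)r).
\]
If $(s,z)\in D_{k+1}$, then $Q_r(s,z)\subset D_k$. So if the solution $(\lambda+\p_t)^ku$ is positive on $D_k$, Lemma \ref{first} shows that $(\lambda+\p_t)^{k+1}u$ is positive on $D_{k+1}$.
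\end{proof}

\begin{lem}\label{real}
Let $n\ge2$, and let $f>0$ be smooth on $[\tau-T,\tau]$ with $f^{(k)}\ge0$ for $k\le n+1$. Then $g=f'/f$ satisfies
\[
g'(\tau)\ge-\frac{g(\tau)^2}n-\frac{g(\tau)}T .
\]
\end{lem}

\begin{proof}
Taylor's formula at $\tau-T$ with integral remainder writes $f$ as a positive mixture of the functions $s\mapsto(s-a)_+^j$, where either $a=\tau-T$ and $j\le n$, or $j=n$. Weight each function by its value at $\tau$, and normalise to obtain a probability measure on the pairs $(a,j)$. With $q=j/(\tau-a)$ we have, at $\tau$,
\[
\frac{f'}f=\E q,\qquad\frac{f''}f=\E\Big[q^2-\frac q{\tau-a}\Big].
\]
Here $q/(\tau-a)$ equals $q/T$ in the first case and $q^2/n$ in the second. So $f''/f\ge(1-\frac1n)(\E q)^2-\E q/T$ by the Cauchy--Schwarz inequality. Now subtract $g^2$.
\end{proof}

\section{Quantitative Harnack Inequalities}

In this section we obtain Gaussian bounds with the exact exponent. The lower bound comes from the following form of the Li--Yau inequality \cite{LY}. Compared with the local inequality of \cite{BY}, the point is that $\alpha$ may be any number above $1$.

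\begin{thm}\label{LY}
For every $\alpha>1$ there is $C$ such that every positive solution on $Q_R(t,x)$, with $x\in K$ and $R\le R_0$, satisfies
\[
|\nabla\log u|^2\le2\alpha\,\p_t\log u+CR^{-2}\quad\text{at }(t,x).
\]
\end{thm}

\begin{proof}
Suppose that the inequality fails with $C=k$ for $u_k$ on $Q_{R_k}(t_k,x_k)$. Normalise $u_k(t_k,x_k)=1$ and define
\[
r_k^{-2}=|\p_tu_k(t_k,x_k)|+\sqrt k\,R_k^{-2},\qquad\beta_k=r_k^2\p_tu_k(t_k,x_k),\qquad\zeta_k=r_k\nabla u_k(t_k,x_k).
\]
Then $r_k/R_k\to0$, $|\beta_k|\le1$, and
\begin{equation}\label{contra}
|\zeta_k|^2>2\alpha\beta_k+\sqrt k\,(1-|\beta_k|).
\end{equation}
We may assume that $\beta_k\to\beta$. We shall show that $\limsup|\zeta_k|^2\le2\beta$ along a subsequence. Then $\beta\ge0$, and \eqref{contra} forces first $\beta=1$ and then $\alpha\le1$, a contradiction.

Apply Lemma \ref{iter} for $K_1$, with $n=2$ and $r=R_k/4$. For large $k$, both $w_k=(1+r_k^2\p_t)u_k$ and $(1+r_k^2\p_t)w_k$ are positive on $Q_{R_k/2}(t_k,x_k)$. Let
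\[
U_k(s,g)=u_k(t_k+r_k^2s,\Phi_{x_k,r_k}(g)),\qquad W_k=U_k+\p_sU_k,\qquad Y^k=(Y_i^{x_k,r_k})_i .
\]
Thus $W_k(0,e)=1+\beta_k\le2$, and $e^sW_k(s,e)$ is increasing on $[-1,0]$. Lemma \ref{cyl}, applied to $w_k$ on the scale $r_k\sqrt\sigma$, gives $|Y^kW_k(-\sigma,e)|\le C\sigma^{-1/2}$ for $0<\sigma\le1$. Since $\p_s(e^sU_k)=e^sW_k$, we obtain, with $C$ independent of $k$ and $\sigma$,
\begin{equation}\label{three}
\begin{gathered}
|1-e^{-\sigma}U_k(-\sigma,e)|\le C\sigma,\qquad|\zeta_k-e^{-\sigma}Y^kU_k(-\sigma,e)|\le C\sqrt\sigma,\\
e^{-\sigma}W_k(-\sigma,e)\le1+\beta_k .
\end{gathered}
\end{equation}
By Lemmas \ref{lift} and \ref{cyl}, a subsequence of $U_k$ converges in $C^\infty_{\rm loc}((-\infty,0)\times G)$ to a non-negative ancient solution. Let $\nu$ be its measure from Lemma \ref{anc}. In \eqref{three} let $k\to\infty$ and then $\sigma\to0$. The first relation shows that $\nu$ is a probability measure. The third gives $\int|\xi|^2d\nu\le2\beta$, and the second gives $\zeta_k\to\int\xi\,d\nu$. The Cauchy--Schwarz inequality completes the proof.
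\end{proof}

\begin{cor}\label{harn}
For every $\alpha>1$ there are $C,t_0$ such that, for $x,z\in K$, $y\in M$ and $0<s<t\le t_0$,
\[
p(s,z,y)\le\Big(\frac ts\Big)^C\exp\Big(\frac{\alpha\,d(x,z)^2}{2(t-s)}\Big)p(t,x,y).
\]
The same holds with the two space variables of $p$ exchanged.
\end{cor}

\begin{proof}
Given $\e\in(0,1)$, there is a compact set $K_\e$ in which any $x,z\in K$ are joined by a horizontal curve of length $\ell\le(1+\e)d(x,z)$. Indeed, if $d(x,z)\le R_0/2$, every such curve stays in $K_1$. For the other pairs, fix almost minimising curves between the points of a sufficiently fine finite net in $K$.

Run the curve $\gamma$ from $z$ to $x$ at constant speed during $[s,t]$. Apply Theorem \ref{LY} on $K_\e$ to $u=p(\cdot,\cdot,y)$, with $R=\sqrt\tau/2$. Completing the square gives
\[
\frac d{d\tau}\log u(\tau,\gamma_\tau)\ge-\frac{\alpha\ell^2}{2(t-s)^2}-\frac C\tau .
\]
Integrate, and rename $\alpha(1+\e)^2$ as $\alpha$. For the other variable use $L^*$.
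\end{proof}

\begin{prp}\label{gauss}
Let $\e\in(0,1)$. For $x,y\in K$, $d=d(x,y)$ and all small $t$,
\begin{equation}\label{g1}
c\,e^{-(1+\e)d^2/2t}\le|B(y,\sqrt t)|\,p(t,x,y)\le C .
\end{equation}
If \eqref{Var} holds, or if $M$ is complete, then also
\begin{equation}\label{g2}
|B(y,\sqrt t)|\,p(t,x,y)\le Ce^{-(1-\e)d^2/2t}.
\end{equation}
In particular, completeness implies \eqref{Var}.
\end{prp}

\begin{proof}
By Corollary \ref{harn}, $p(t,x,y)\le Cp(2t,x,y')$ for $y'\in B(y,\sqrt t)$. Averaging over $y'$ gives the upper bound in \eqref{g1}, because $\int p(2t,x,\cdot)\,d\mu\le e^{2t\sup V}$.

The diffusion associated with \eqref{lifted} has uniformly bounded coefficients near $e$. It therefore stays in a fixed neighbourhood of $e$, for a fixed short time, with probability at least $\frac12$. Projecting it to $M$, we find $\sigma\in(0,\frac12)$ with $\int_{B(y,\sqrt t)}p(\sigma t,y,\cdot)\,d\mu\ge\frac14$ for small $t$. Corollary \ref{harn} now gives $p(t,y,y)\ge c/|B(y,\sqrt t)|$. Another application, from $(\e t,y)$ to $(t,x)$ and with $\alpha=1+\e$, gives the lower bound after renaming $\e$.

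For \eqref{g2} we use a localised Davies--Gaffney argument \cite{Da}. Let $R$ be such that the closed $3R$-neighbourhood of $K$ is compact. We first treat $d\le R$, with no hypothesis. By \eqref{g1} we may assume $d\ge\sqrt t$. Put $r=\sqrt{\e t}$, $\theta=d/t$ and
\[
u(s,z)=\int_{B(y,r)}p(s,z,\cdot)\,d\mu,\qquad\varphi=\chi e^{-\theta d(x,\cdot)},\qquad E(s)=\int\varphi^2u(s,\cdot)^2\,d\mu .
\]
Here $\chi$ is an $R^{-1}$-Lipschitz cut-off function, equal to $1$ on $B(x,2R)$ and to $0$ outside $B(x,3R)$. Note that $0\le u\le C$ for $s\le1$. Write $L=-\frac12\sum X_i^*X_i+\langle\tilde b,\nabla\rangle+V$. Integration by parts and completion of the square give
\[
E'\le\int|\nabla\varphi-\varphi\tilde b|^2u^2\,d\mu+CE\le\big((1+\e)\theta^2+C\big)E+Ce^{-4\theta R}.
\]
Also $E(0+)\le C|B(y,r)|e^{-2\theta(d-r)}$. Since $\theta\ge t^{-1/2}$ and $d\le R$, \eqref{vol} gives
\[
e^{-4\theta R}\le e^{-2\theta d}e^{-2R/\sqrt t}\le C|B(y,r)|e^{-2\theta d}.
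\]
We apply Gronwall's lemma up to $s=(1+\e)t$. We have $\varphi\ge e^{-\theta r}$ on $B(x,r)$, and $\theta r\le\sqrt\e\,d^2/t$. Therefore
\[
\int_{B(x,r)}u(s,\cdot)^2\,d\mu\le C|B(y,r)|\exp\big((1+\e)\theta^2s-2\theta d+4\theta r\big)\le C|B(y,r)|e^{-(1-7\sqrt\e)d^2/t}.
\]
By Corollary \ref{harn}, $p(t,x,y)$ is at most a constant times the average of $p(s,\cdot,\cdot)$ over $B(x,r)\times B(y,r)$. So, by the Cauchy--Schwarz inequality,
\[
p(t,x,y)\le C\big(|B(x,r)|\,|B(y,r)|\big)^{-1/2}e^{-(1-7\sqrt\e)d^2/2t}.
\]
With \eqref{vol} this is \eqref{g2}, after renaming $\e$. If $M$ is complete we can take $R\ge\operatorname{diam}K$. Otherwise, for $d>R$, \eqref{g2} follows at once from \eqref{Var}.
\end{proof}

\section{Proof of the Main Estimates}

\subsection{Proof of Theorem \ref{semi} and the main theorem: estimates of all orders}

\begin{proof}[Proof of Theorem \ref{semi}]
Fix $x,y\in K$ and a small $t$. Put $n=\lceil\Lambda\rceil+1$ and $r=c\sqrt{t/\Lambda}$. Then $n+1\le4\Lambda$. Since $t\Lambda=t+d^2$ is bounded, we can choose $c=c(K)$ so that
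\[
(n+1)r^2\le t/4,\qquad(n+1)r\le R_0 .
\]
Let $\lambda=C_2r^{-2}\le Cn/t$. By Lemma \ref{iter}, the function $f(\tau)=e^{\lambda\tau}p(\tau,x,y)$ has positive derivatives up to order $n+1$ on $[t/2,2t]$. Lemma \ref{real} with $T=t/2$ shows that $g=\lambda+\p_\tau\log p>0$ satisfies
\begin{equation}\label{ric}
g'\ge-\frac{g^2}n-\frac{2g}t\quad\text{on }[t,2t].
\end{equation}
Thus $\psi=g+2n/t$ satisfies $(1/\psi)'\le1/n$, and so $\psi(t+s)\ge n/(s+n/\psi(t))$. Integrating over $0\le s\le t$ and using \eqref{g1},
\[
n\log\Big(1+\frac{t\psi(t)}n\Big)\le\int_t^{2t}\psi\,d\tau=\lambda t+2n+\log\frac{p(2t,x,y)}{p(t,x,y)}\le Cn .
\]
Hence $0<g(t)\le Cn/t$, which is the first assertion. Inserting it in \eqref{ric} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $r=c\sqrt{t/\Lambda}$ with $c$ small. By Theorem \ref{semi}, $p(t+r^2,x,y)\le Cp(t,x,y)$. So \eqref{cylp}, centred at time $t+r^2$, gives
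\[
|\p_t^kX_x^IX_y^Jp(t,x,y)|\le Cr^{-2k-|I|-|J|}p(t,x,y)
\]
for all $k,I,J$. A derivative of $\log p$ of weight $N$ is a linear combination of products of ratios $\p_t^kX_x^IX_y^Jp/p$, whose weights add up to $N$. As $r^{-1}\le C(d/t+1/\sqrt t)$, this proves \eqref{all}.
\end{proof}

\subsection{Proof of the main theorem: asymptotic estimates}
For a probability measure $\nu$ on pairs $(\xi,\eta)\in\R^m\times\R^m$, let $\kappa_\nu(I,J)$ be the joint cumulant of the coordinates $\xi_i$, $i\in I$, and $\eta_j$, $j\in J$, listed with repetitions. The next result extends the cumulant formula of \cite{NS2} to all pairs of points. Here the measure comes from Lemma \ref{anc}, so no minimising curves are involved.

\begin{prp}\label{cum}
Assume \eqref{Var}. For every $N$ and $\e>0$ there is $\Lambda_0$ such that the following holds for $x,y\in K$ and $t\le d^2/\Lambda_0$. We have $|(t/d)^2\p_t\log p-\frac12|\le\e$, and there is a probability measure $\nu=\nu_{t,x,y}$ on $\mathbb S^{m-1}\times\mathbb S^{m-1}$ with
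\[
\big|(t/d)^{|I|+|J|}X_x^IX_y^J\log p-\kappa_\nu(I,J)\big|\le\e\qquad\text{for }1\le|I|+|J|\le N .
\]
\end{prp}

\begin{proof}
Take any sequence $(t_k,x_k,y_k)$ with $d_k^2/t_k\to\infty$, where $d_k=d(x_k,y_k)$. It suffices to show that the first quantity tends to $0$ and that, along a subsequence, the rescaled derivatives converge to the cumulants of one such measure. For $\sigma\in[\frac12,2]$ put
\[
\phi_k(\sigma)=\frac{t_k}{d_k^2}\log\Big(|B(y_k,\sqrt{t_k})|\,p(\sigma t_k,x_k,y_k)\Big).
\]
By Proposition \ref{gauss} and \eqref{vol}, $\phi_k(\sigma)\to-1/(2\sigma)$. By Theorem \ref{semi}, $\phi_k''\ge-C$. So the functions $\phi_k+C\sigma^2$ are convex and converge to a smooth function. It follows that $\phi_k'(\sigma)\to1/(2\sigma^2)$ locally uniformly on $(\frac12,2)$. At $\sigma=1$ this is the first claim.

Let $r_k=t_k/d_k$, so that $r_k^2/t_k\to0$, and define
\[
h_k(s,g,g')=\frac{p\big(t_k+r_k^2s,\Phi_{x_k,r_k}(g),\Phi_{y_k,r_k}(g')\big)}{p(t_k,x_k,y_k)}.
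\]
The convergence of $\phi_k'$ near $1$ gives $h_k(s,e,e)\to e^{s/2}$ for every $s\in\R$. By \eqref{cylp}, centred at $(t_k+r_k^2s_0,x_k,y_k)$ with $s_0$ arbitrary, all derivatives of $h_k$ are locally bounded on $\R\times G\times G$. A subsequence converges in $C^\infty_{\rm loc}$ to a function $h\ge0$. It satisfies $\p_sh=\frac12\sum Y_i^2h$ in the variable $g$, and also in the variable $g'$. Lemma \ref{anc} on $G\times G$, applied to $h(2s,\cdot,\cdot)$, gives for $s<0$
\[
h(s,g,g')=\int\exp\Big(\langle\xi,\pi(g)\rangle+\langle\eta,\pi(g')\rangle+\frac s4\big(|\xi|^2+|\eta|^2\big)\Big)\nu(d\xi,d\eta).
\]
Apply $(\sum Y_i^2)^j$ in the variable $g$, evaluate at $(e,e)$ and let $s\uparrow0$. We get
\[
\int|\xi|^{2j}\,d\nu=(2\p_s)^jh(0,e,e)=1,\qquad j=0,1,2 .
\]
So $\nu$ is a probability measure and $|\xi|=1$ almost surely. In the same way $|\eta|=1$. Thus $\log h(0,g,g')$ is the cumulant generating function of $\nu$, evaluated at $(\pi(g),\pi(g'))$. By Lemma \ref{lift},
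\[
r_k^{|I|+|J|}X_x^IX_y^J\log p(t_k,x_k,y_k)\to Y_g^IY_{g'}^J\log h(0,e,e)=\kappa_\nu(I,J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
When $d^2\le\Lambda_0t$, the bounds \eqref{time}--\eqref{kappa} follow from \eqref{all}. Otherwise we use Proposition \ref{cum} with a smaller $\e$. It gives \eqref{time} directly. It gives \eqref{kappa} because $\langle c,\xi\rangle\in[-1,1]$. It gives \eqref{two} because
\[
|\E\xi|^2+|\operatorname{Cov}\xi|\le|\E\xi|^2+\operatorname{tr}\operatorname{Cov}\xi=\E|\xi|^2=1 .
\]

Let $F_t=-t\log p(t,\cdot,y)$ and $F=\frac12d(\cdot,y)^2$. By Proposition \ref{gauss}, $F_t\to F$ locally uniformly. By \eqref{two}, $|\nabla F_t|\le d(\cdot,y)+o(1)$ locally uniformly. In particular $\nabla F_t\to\nabla F$ weakly in $L^2_{\rm loc}$. For a $d$-Lipschitz function, the norm of $\nabla$ agrees almost everywhere with the pointwise Lipschitz constant; see \cite[Theorem 6.1]{Ch} and \cite[Section 11]{HK}. As $d$ is a length metric, this gives $|\nabla F|=d(\cdot,y)$ almost everywhere. So the convergence is strong in $L^2_{\rm loc}$ and, by boundedness, in every $L^q_{\rm loc}$.
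\end{proof}

\subsection{Proof of the main theorem: Hessian estimates}
\emph{In this subsection we are in the Riemannian case, and $L=\frac12\Delta+Z+V$.}

\begin{proof}[Proof of Theorem \ref{main}(3a)]
We localise Hamilton's matrix argument \cite{Ha}, using \eqref{all} to control the curvature terms. Let $v=\log p(\cdot,\cdot,y)$, $H=\nabla^2v$ and $\mathcal A=\frac12\Delta+\nabla_{\nabla v+Z}$. Differentiating $\p_tv=\frac12\Delta v+\frac12|\nabla v|^2+Zv+V$ twice and commuting derivatives gives, on $K_1$,
\[
(\p_t-\mathcal A)H=H^2+\mathcal E,\qquad|\mathcal E|\le C(1+|\nabla v|^2+|H|).
\]
Fix $T\le1$. On $[T/2,T]\times K_1$, \eqref{all} gives $|\nabla v|\le C/T$ and $|\mathcal E|\le C/T^2$. Let $\chi$ be a smooth cut-off function, equal to $1$ on $K$ and supported in $K_1$, and put $\tau=t-T/2$. Let $S$ be the maximum of $-\tau\chi^2H(w,w)$ over $t\in[T/2,T]$ and unit tangent vectors $w$.

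Suppose $S>0$. At the maximum, $w$ is an eigenvector of $H$. Extend it by radial parallel transport, so that $\nabla w$ and $\Delta w$ vanish at that point, and put $f=-H(w,w)$. At the maximum we have $\nabla f=-2f\nabla\chi/\chi$, and hence
\begin{align*}
0\le(\p_t-\mathcal A)(\tau\chi^2f)&=\chi^2f-\tau\chi^2\big(f^2+\mathcal E(w,w)\big)-\tau f\mathcal A\chi^2+4\tau f|\nabla\chi|^2\\
&\le-\tau\chi^2f^2+Cf+C/T .
\end{align*}
Multiplying by $\tau\chi^2$ gives $S^2\le CS+C$. So $S\le C$, and $H\ge-CT^{-1}\mathrm{Id}$ on $K$ at time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3b)]
By (3a) and \eqref{all}, the functions $F_t$ are locally Lipschitz and locally semiconcave, uniformly in $t$. They converge locally uniformly to $F$. If $t_k\to0$ and $x_k\to x$, every limit point of $\nabla F_{t_k}(x_k)$ is therefore a supergradient of $F$ at $x$. It equals $\nabla F(x)$ when $F$ is differentiable at $x$. The gradient of the semiconcave function $F$ is continuous on the set where it exists, so the convergence is uniform on compact subsets of that set.
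\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3c)]
Here we use Molchanov's midpoint method \cite{Mo}, as in \cite{NS2}, and the identity
\begin{equation}\label{hj}
2\p_t\log p=\Delta_x\log p+|\nabla_x\log p|^2 .
\end{equation}
By \cite[Propositions 6.6 and 6.9]{CLW}, a large neighbourhood of $K$ embeds isometrically in a compact manifold so that $\nabla\log p$ and $\nabla^2\log p$ change on $K\times K$ only by exponentially small terms. If the neighbourhood is large enough, $d$ is unchanged on $K\times K$. So we may assume that $M$ is compact.

We use two known facts. First, $ct^{C}e^{-d^2/2t}\le p\le Ct^{-C}e^{-d^2/2t}$ by \cite[Theorem 5.3.4]{Hsu2}. Second, \eqref{oldlim} holds with error $O(t)$ on compact subsets of $M\times M$ disjoint from the cut locus, by \cite[Theorem 2]{NS1}. On such sets \eqref{hj} gives
\begin{equation}\label{off}
\p_t\log p=d^2/(2t^2)+O(1/t).
\end{equation}
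This settles \eqref{time} near the diagonal. In general, let $\rho$ be the probability measure with density $p(\frac t2,x,z)p(\frac t2,z,y)/p(t,x,y)$, and put
\[
h(z)=d(x,z)^2+d(z,y)^2-\tfrac12d^2\ge0 .
\]
The density of $\rho$ is at most $Ct^{-C}e^{-h/t}$, so $\int h\,d\rho\le Ct\log(1/t)$ for small $t$. The zeros of $h$ are the midpoints of minimising geodesics, and these are not cut points of $x$ or $y$. By compactness there is $\delta>0$ such that \eqref{off} holds uniformly for the pairs $(x,z)$ and $(z,y)$ with $h(z)\le\delta$. The set $\{h>\delta\}$ has exponentially small $\rho$-measure, and there we use \eqref{all}. Differentiating the Chapman--Kolmogorov identity gives
\begin{align*}
\p_t\log p(t,x,y)&=\frac12\int\Big((\p_t\log p)(\tfrac t2,x,z)+(\p_t\log p)(\tfrac t2,z,y)\Big)\rho(dz)\\
&=\frac{d^2}{2t^2}+\frac1{t^2}\int h\,d\rho+O\Big(\frac1t\Big).
\end{align*}
This proves the stated form of \eqref{time}. By (3a), $|\nabla^2\log p|\le\Delta\log p+C/t$, so \eqref{hj} yields the stated form of \eqref{two}. Finally \eqref{one} follows from $\log(2+s^2)\le C(1+s)$ with $s=d/\sqrt t$.
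\end{proof}

\appendix
\section{Optimality}

In all three examples $L=\frac12\Delta$.

\begin{exa}[The constants $\kappa_N$]
Let $v_1,\dots,v_k\in\R^2$ be distinct unit vectors, and let $T_j$ be a thin open neighbourhood of the segment $[0,v_j]$, of constant radius. Take the disjoint union of the $T_j$. Glue them near $0$ as the sets $T_j$ overlap in the plane, and near the other ends as the sets $T_j-v_j$ overlap. We obtain a flat surface with two marked points $x,y$, joined by exactly $k$ minimising geodesics. These have length $1$ and initial directions $v_j$, and almost minimising curves stay close to them.

The geodesics have isometric flat neighbourhoods, so they carry equal weights in the cumulant formula of \cite{NS2}. Hence $t^N\nabla_x^N\log p(c,\dots,c)$ tends to the $N$th cumulant of $\langle c,\xi\rangle$, with $\xi$ uniform on $\{v_1,\dots,v_k\}$. Such laws are weakly dense among the laws on $[-1,1]$. So $\kappa_N$ cannot be lowered in \eqref{kappa}.
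\end{exa}

\begin{exa}[The logarithm]
Let $M$ be the quotient of $\mathbb S^2\times\R$ by $(\omega,s)\mapsto(-\omega,s+2\pi)$. Take $y=(o,0)$ and $x=(o,s)$, where $\delta=5\pi^2-4\pi s$ is small and positive. Then $d=s$, and the second nearest lift of $y$ is at squared distance $s^2+\delta$. On $\mathbb S^2$ the heat kernel is of order $\tau^{-1}$ on the diagonal and $\tau^{-3/2}e^{-\pi^2/2\tau}$ at antipodal points \cite{Mo}. Summing over the lifts,
\[
p(\tau,x,y)\,e^{d^2/2\tau}\asymp\tau^{-3/2}+\tau^{-2}e^{-\delta/2\tau}.
\]
With $\delta=\frac12t\log(1/t)$, this is of order $t^{-7/4}$ at $\tau=t$ and of order $t^{-15/8}$ at $\tau=2t$. Therefore
\[
\int_t^{2t}\Big(\p_\tau\log p-\frac{d^2}{2\tau^2}\Big)d\tau=\frac18\log\frac1t+O(1),
\]
and the logarithm in (3c) cannot be replaced in \eqref{time} by anything of smaller order.
\end{exa}

\begin{exa}[Incomplete manifolds]
Let $\omega$ be any increasing positive function with $\omega(0+)=0$. We construct a planar domain and points $x,y$, with $d(\cdot,y)$ smooth near $x$, such that each of
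\begin{equation}\label{bad}
t|\nabla_x\log p|\ge d+\omega(t),\qquad t^2\Delta_x\log p\ge\omega(t)
\end{equation}
holds along a sequence $t\to0$. With $\omega(t)=t^{1/4}$ this contradicts both \eqref{one} and the case $N=2$ of \eqref{oldlim}.

Let $a_j=2^{-j}$ and $I_j=(a_j,a_j+w_j)\times\{0\}$, where $0<w_j<a_j/4$. Let $M$ be the union of the two open half-planes $\{z_2\ne0\}$ and all the gaps $I_j$. Take $x=(-1,1)$ and $y=(-1,-1)$. Near $x$ we have $d(\cdot,y)=|\cdot|+|y|$. Let $p_j$ and $d_j$ be the heat kernel and the distance when only $I_1,\dots,I_j$ are open. Then $d_j(\cdot,y)$ is smooth near $x$, and $d_j(x,y)>d$.

Suppose $w_1,\dots,w_j$ have been chosen. By (3b), we can choose $t_j$ with
\[
t_j|\nabla_x\log p_j(t_j,x,y)|>d+\omega(t_j),\qquad t_j+\omega(t_j)\le a_j^3 .
\]
Let $q_i$ be the probability that planar Brownian motion from $x$ hits $I_i$ before time $1$. Points are polar, so $q_i\to0$ as $w_i\to0$. The strong Markov property gives $0\le(p-p_j)(t,x,y)\le C\sum_{i>j}q_i$ for $t\le1$. Lemma \ref{cyl} then bounds $\nabla_x(p-p_j)$ at time $t_j$ by $C(t_j)\sum_{i>j}q_i$. So the first inequality in \eqref{bad} holds at $t_j$, provided the later widths are chosen small enough.

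For the second, we decompose at the first exit from the upper half-plane:
\[
p(t,x,y)=\int_0^t\!\!\int_{\bigcup I_i}k(\tau,x,z)\,p(t-\tau,z,y)\,dz\,d\tau,\qquad k(\tau,x,z)=\frac{x_2}{2\pi\tau^2}e^{-|x-z|^2/2\tau}.
\]
Normalise the integrand to a probability measure on the pairs $(\tau,z)$, and let $\theta(t)$ be the probability that $z\in\bigcup_{i>j}I_i$. Those gaps contribute at most $C\sum_{i>j}q_i$ to $p$, so we may also arrange that $\theta(t_j)<\frac12$. Comparison with the Euclidean kernel shows that the first $j$ gaps contribute at most $\exp(-(d_j(x,y)^2-o(1))/2t)$. So $\theta(t)\to1$ as $t\to0$, by \eqref{g1}. Hence $\theta(t)=\frac12$ for some $t<t_j$.

At that time, with $\zeta=(z-x)/\tau$,
\[
\Delta_x\log p=\E|\zeta-\E\zeta|^2-\E\big[2\tau^{-1}+1\big].
\]
Seen from $x$, the first $j$ gaps and the later ones are separated by an angle at least $ca_j$. So for independent samples in different groups, $|\zeta-\zeta'|^2\ge ca_j^2(\tau^{-2}+\tau'^{-2})$. Each group has probability $\frac12$, so the variance is at least $ca_j^2\,\E\tau^{-2}$. Since $\tau\le t\le a_j^3$, we obtain $t^2\Delta_x\log p\ge c'a_j^2\ge\omega(t)$ for all large $j$.
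\end{exa}

\begin{thebibliography}{99}
\bibitem{BN} I. Bailleul and J. Norris, Diffusion in small time in incomplete sub-Riemannian manifolds, \emph{Anal. PDE} 15 (2022); arXiv:1810.06328.
\bibitem{BY} F. Baudoin and G. Yang, Li--Yau inequalities on Dirichlet spaces, arXiv:2612.09973 (2026).
\bibitem{BBLU} M. Bramanti, L. Brandolini, E. Lanconelli and F. Uguzzoni, Non-divergence equations structured on H\"ormander vector fields: heat kernels and Harnack inequalities, \emph{Mem. Amer. Math. Soc.} 204 (2010), no. 961.
\bibitem{Ch} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, \emph{Geom. Funct. Anal.} 9 (1999).
\bibitem{CLW} X. Chen, X.-M. Li and B. Wu, Logarithmic heat kernel estimates without curvature restrictions, \emph{Ann. Probab.} 51 (2023); arXiv:2106.02746.
\bibitem{Da} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, \emph{J. Anal. Math.} 58 (1992).
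\bibitem{Dr} B. K. Driver, A Cameron--Martin type quasi-invariance theorem for pinned Brownian motion on a compact Riemannian manifold, \emph{Trans. Amer. Math. Soc.} 342 (1994).
\bibitem{EL} R. Eldan and J. R. Lee, Regularization under diffusion and anticoncentration of the information content, \emph{Duke Math. J.} 167 (2018).
\bibitem{HK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.
\bibitem{Ha} R. S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967).
\bibitem{Hsu1} E. P. Hsu, Estimates of derivatives of the heat kernel on a compact Riemannian manifold, \emph{Proc. Amer. Math. Soc.} 127 (1999).
\bibitem{Hsu2} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.
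\bibitem{KPP} A. E. Kogoj, Y. Pinchover and S. Polidoro, On Liouville-type theorems and the uniqueness of the positive Cauchy problem for a class of hypoelliptic operators, \emph{J. Evol. Equ.} 16 (2016); arXiv:1404.0288.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{MS} P. Malliavin and D. W. Stroock, Short time behavior of the heat kernel and its logarithmic derivatives, \emph{J. Differential Geom.} 44 (1996).
\bibitem{Mo} S. A. Molchanov, Diffusion processes and Riemannian geometry, \emph{Russian Math. Surveys} 30 (1975).
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: basic properties, \emph{Acta Math.} 155 (1985).
\bibitem{NS1} R. W. Neel and L. Sacchelli, Localized bounds on log-derivatives of the heat kernel on incomplete Riemannian manifolds, arXiv:2212.09559.
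\bibitem{NS2} R. W. Neel and L. Sacchelli, Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges, arXiv:2012.12888.
\bibitem{RS} L. P. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976).
\bibitem{Sh} S.-J. Sheu, Some estimates of the transition density of a nondegenerate diffusion Markov process, \emph{Ann. Probab.} 19 (1991).
\bibitem{ST} D. W. Stroock and J. Turetsky, Upper bounds on derivatives of the logarithm of the heat kernel, \emph{Comm. Anal. Geom.} 6 (1998).
\bibitem{Wi} D. V. Widder, The role of the Appell transformation in the theory of heat conduction, \emph{Trans. Amer. Math. Soc.} 109 (1963).
\bibitem{Will} R. E. Williamson, Multiply monotone functions and their Laplace transforms, \emph{Duke Math. J.} 23 (1956).
\end{thebibliography}

\end{document}
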